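\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ad}{{\rm ad}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{An elementary proof of the convergence of the Magnus expansion in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Magnus series for $Y'=A(t)Y$ is known to converge when $A(t)$ is a bounded
operator on a Hilbert space and $L=\int_0^t\|A(s)\|\,ds<\pi$. Existing proofs
locate the spectrum of $Y$ by a geometric argument and then appeal to complex
analysis. Here the terms of the series are estimated directly. They are
generated by a linear two-point boundary value problem, and Parseval's identity
shows that each step contributes a factor of at most $L/\pi$. The resulting bound
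$\|\Omega_k\|\le\pi^3(L/\pi)^k$ gives the theorem in any dimension, with no
normality assumption.
\end{abstract}

\section{Introduction} \label{sec.1}

Magnus \cite{magnus} proposed to write the solution of the linear problem
\begin{equation} \label{eq.ode}
   Y'=A(t)Y, \qquad Y(0)=I,
\end{equation}
as a single exponential, $Y(t)=\exp\Omega(t)$. The exponent is then governed by
\begin{equation} \label{eq.omega}
   \Omega'=\sum_{j=0}^{\infty}\frac{B_j}{j!}\,\ad_\Omega^j A, \qquad \Omega(0)=0,
\end{equation}
where $\ad_\Omega A=\Omega A-A\Omega$ and $\sum_j B_jx^j/j!=x/(\e^x-1)$. Sorting
this equation by the degree in $A$ produces the \emph{Magnus series}
$\Omega=\sum_{k\ge1}\Omega_k$, with $\Omega_1(t)=\int_0^tA(s)\,ds$ and, for $k\ge2$,
\begin{equation} \label{eq.rec}
   \Omega_k(t)=\sum_{j=1}^{k-1}\frac{B_j}{j!}
   \sum_{\substack{k_1+\cdots+k_j=k-1\\ k_1,\ldots,k_j\ge1}}
   \int_0^t\ad_{\Omega_{k_1}(s)}\cdots\ad_{\Omega_{k_j}(s)}A(s)\,ds .
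\end{equation}
Truncations of the series stay in the Lie algebra generated by $A$, which
accounts for their use in quantum mechanics and in geometric integration
\cite{review}.

The central fact about the series is that, for operators on a Hilbert space, it
converges to the principal logarithm of $Y(t)$ whenever
\begin{equation} \label{eq.L}
   L\equiv\int_0^t\|A(s)\|\,ds<\pi .
\end{equation}
This is the main theorem of Casas \cite[Theorems 3.1 and 3.4]{casas}, where $Y$
is required to be normal if the dimension is infinite. Our aim is to give a
simpler proof, which also dispenses with that requirement.

Section \ref{sec.2} recalls the known results and the way they are obtained.
Section \ref{sec.3} contains the proof, which relies on none of them, and an
example showing how accurate the estimate is. In section \ref{sec.4} we compare
the two approaches.

\section{The logarithm and the Magnus series: earlier results} \label{sec.2}

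\subsection{On the logarithm of $Y(t)$}

The spectrum of a bounded operator $T$ avoids $(-\infty,0]$ exactly when
$I+\lambda(T-I)$ is invertible for $0<\lambda\le1$. In that case the principal
logarithm of $T$ is
\begin{equation} \label{eq.log}
   \log T=\int_0^1(T-I)\big(I+\lambda(T-I)\big)^{-1}d\lambda .
\end{equation}
We take this as the definition. It agrees with the contour integral of
$\log z\,(zI-T)^{-1}$ used in \cite{casas}, as one sees by inserting there the
scalar case of (\ref{eq.log}) and exchanging the integrals.

The existence of a logarithm of $Y(t)$ under condition (\ref{eq.L}) goes back to
Sch\"affer \cite{schaffer}, in connection with Floquet theory. For real matrices
it was also obtained by Moan \cite{moan}.

\subsection{Bounds on the convergence domain} \label{sec.2.2}

Convergence of the series was established successively for $L<\log2$
\cite{pechukas}, for $L<1.0868\ldots$ \cite{bcor} and for $L<2$ \cite{moanoteo};
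a fuller history is given in \cite{moanniesen}. The constant $2$ cannot be
improved in a general Banach algebra \cite{lakos1}. Moan and Niesen
\cite{moanniesen} reached $\pi$ for real matrices with the spectral norm, and
Casas \cite{casas} passed to Hilbert spaces, using a lemma of Mityagin. Lakos
\cite{lakos2} gave a streamlined treatment which needs no normality, together
with growth estimates for the sum and for the individual terms.

These three proofs share one plan. After $A$ is replaced by $\varepsilon A$, with
$\varepsilon$ complex, one shows that
\begin{itemize}
\item[(a)] the angle between $x$ and $Yx$ is at most $|\varepsilon|L$, by
comparing the length of a curve with a geodesic distance;
\item[(b)] the spectrum of $Y$ therefore avoids $(-\infty,0]$ if
$|\varepsilon|L<\pi$, a step which in infinite dimension involves approximate
eigenvectors and the adjoint;
\item[(c)] $\log Y$ is analytic in that disk;
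\item[(d)] its Taylor series is the Magnus series, which then converges in the
whole disk by Cauchy's theorem.
\end{itemize}

A different line starts from the resolvent formula of Mielnik and Pleba\'nski
\cite{mp}, which expands the integrand of (\ref{eq.log}) in powers of $A$. Lakos
developed it into a method for estimating the terms directly. It yields the
constant $2$ in Banach algebras \cite{lakos1}, and an improvement on $2$ in
uniformly convex ones \cite{lakos1a}. Lemma \ref{lem.formal} below is this
formula, written as a boundary value problem. We combine it with an inequality of
Wirtinger type, an idea familiar from proofs of Yorke's lower bound for the
periods of Lipschitz differential equations \cite{bfm,perov}. As far as we know,
it is this combination that is new.

\section{A direct estimate of the Magnus series} \label{sec.3}

\subsection{General result and proof}

Let $\mathcal H$ be a complex Hilbert space of any dimension; a real space can be
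complexified without changing operator norms. Fix $t>0$, and let $A$ be an
integrable function on $[0,t]$, in the sense of Bochner, whose values are bounded
operators on $\mathcal H$. Differential equations are understood in integrated
form. The solution of $Y'=\varepsilon AY$, $Y(0)=I$, is the series
\begin{equation} \label{eq.neumann}
   Y(s;\varepsilon)=\sum_{k\ge0}\varepsilon^kY_k(s), \qquad
   Y_0=I, \qquad Y_k(s)=\int_0^sA(r)Y_{k-1}(r)\,dr,
\end{equation}
which converges absolutely for every $\varepsilon\in\mathbb C$ because
$\|Y_k(s)\|\le L^k/k!$.

\begin{theorem} \label{th.main}
Let $L=\int_0^t\|A(s)\|\,ds$. For $k\ge3$,
\begin{equation} \label{eq.bound}
   \|\Omega_k(t)\|\le L^k\int_{-\infty}^{\infty}
   \frac{d\mu}{(\pi^2+\mu^2)^{(k-1)/2}}\le\pi^3\Big(\frac L\pi\Big)^k .
\end{equation}
If $|\varepsilon|L<\pi$, the spectrum of $Y(t;\varepsilon)$ avoids $(-\infty,0]$, and
\[
   \log Y(t;\varepsilon)=\sum_{k\ge1}\varepsilon^k\Omega_k(t), \qquad
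   \exp\sum_{k\ge1}\varepsilon^k\Omega_k(t)=Y(t;\varepsilon),
\]
the series being absolutely convergent. In particular, $\log Y(t;\varepsilon)$ is
analytic in the disk $|\varepsilon|L<\pi$.
\end{theorem}

Two lemmas are needed. The first concerns formal power series in $\varepsilon$,
so no question of convergence arises in it. Write
$\Omega=\sum_k\varepsilon^k\Omega_k$ and $X=Y(t)-I$, and for $0\le\lambda\le1$
define
\[
   R=X(I+\lambda X)^{-1}=\sum_{k\ge1}\varepsilon^kR_k(\lambda), \qquad
   Z(s)=Y(s)(I+\lambda X)^{-1}=\sum_{k\ge0}\varepsilon^kZ_k(s).
\]
Since $X$ has no constant term, these series are well defined, their coefficients
are polynomials in $\lambda$, and $Z_0=I$.

\begin{lemma} \label{lem.formal}
(Magnus; Mielnik--Pleba\'nski). One has $\e^{\Omega}=Y$ as formal series. For $k\ge1$,
\begin{equation} \label{eq.bvp}
   Z_k'=AZ_{k-1}, \qquad (1-\lambda)Z_k(0)+\lambda Z_k(t)=0,
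\end{equation}
and
\begin{equation} \label{eq.R}
   R_k(\lambda)=\int_0^tA(s)Z_{k-1}(s)\,ds, \qquad
   \Omega_k(t)=\int_0^1R_k(\lambda)\,d\lambda .
\end{equation}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem.formal}}. The recursion (\ref{eq.rec})
says that $\Omega$ solves (\ref{eq.omega}) with $\varepsilon A$ in place of $A$.
The formula for the derivative of an exponential then gives
\[
   (\e^\Omega)'\,\e^{-\Omega}=\int_0^1\e^{r\Omega}\,\Omega'\,\e^{-r\Omega}\,dr
   =\frac{\e^{\ad_\Omega}-1}{\ad_\Omega}\,\Omega'=\varepsilon A .
\]
So the coefficients of $\e^\Omega$ obey (\ref{eq.neumann}), that is,
$\e^\Omega=Y$. Hence
\[
   \Omega(t)=\sum_{j\ge0}\frac{(-1)^j}{j+1}X^{j+1}=\int_0^1R\,d\lambda .
\]
The remaining claims are the coefficients of $\varepsilon^k$ in the identities
\[
   Z'=\varepsilon AZ, \qquad (1-\lambda)Z(0)+\lambda Z(t)=I, \qquad Z(t)-Z(0)=R,
\]
which are immediate from the definition of $Z$. \hfill$\Box$

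\medskip

The second lemma is the source of the constant $\pi$. For $\mu\in\mathbb R$ and
$z:[0,1]\to\mathcal H$, put
\[
   \|z\|_\mu=\Big(\int_0^1\e^{-2\mu s}\|z(s)\|^2\,ds\Big)^{1/2}.
\]

\begin{lemma} \label{lem.wirt}
If $z$ is a primitive of a square integrable function and $z(1)=-\e^\mu z(0)$, then
$\|z'\|_\mu\ge\sqrt{\pi^2+\mu^2}\;\|z\|_\mu$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem.wirt}}. Let $\nu_n=\mu+(2n+1)\pi i$,
$n\in\mathbb Z$. Then $\e^{-\nu_n}z(1)=z(0)$, so an integration by parts leaves no
boundary term:
\[
   \int_0^1\e^{-\nu_ns}z'(s)\,ds=\nu_n\int_0^1\e^{-\nu_ns}z(s)\,ds .
\]
The two integrals are the Fourier coefficients of $\e^{-\mu s}z'$ and
$\e^{-\mu s}z$ with respect to the orthonormal basis $\e^{(2n+1)\pi is}$ of
$L^2(0,1)$. As $|\nu_n|^2\ge\pi^2+\mu^2$, Parseval's identity for
$\mathcal H$-valued functions gives the result. \hfill$\Box$

\medskip

\noindent\textit{Proof of Theorem \ref{th.main}}. Take any $\ell>L$ and use
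\[
   \tau(s)=\frac1\ell\int_0^s\Big(\|A(r)\|+\frac{\ell-L}{t}\Big)dr\in[0,1]
\]
as the time variable. This replaces $A$ by $A/\tau'$, whose norm is at most
$\ell$, and leaves the integrals (\ref{eq.rec}) and (\ref{eq.neumann}) unchanged.
Since $\ell$ can be arbitrarily close to $L$, it suffices to prove the theorem
with $\ell$ in place of $L$, assuming that $t=1$ and $\|A(s)\|\le\ell$.

\smallskip

\noindent(i) \textit{The estimate}. For $0<\lambda<1$ write
$\lambda=1/(1+\e^\mu)$ with $\mu\in\mathbb R$, and put
$q=\ell/\sqrt{\pi^2+\mu^2}$. The boundary condition in (\ref{eq.bvp}) becomes
$Z_k(1)=-\e^\mu Z_k(0)$. For a unit vector $x$ and $k\ge1$, Lemma \ref{lem.wirt}
therefore gives
\[
   \|Z_kx\|_\mu\le\frac{\|AZ_{k-1}x\|_\mu}{\sqrt{\pi^2+\mu^2}}
   \le q\,\|Z_{k-1}x\|_\mu .
\]
Now $\|Z_0x\|_\mu\le\max(1,\e^{-\mu})$, while
$\int_0^1\|z(s)\|\,ds\le\max(1,\e^{\mu})\,\|z\|_\mu$ for every $z$. The first
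formula in (\ref{eq.R}) thus yields
\begin{equation} \label{eq.Rbound}
   \|R_k(\lambda)\|\le\ell\,q^{k-1}\,\e^{|\mu|}, \qquad k\ge1 .
\end{equation}
The factor $\e^{|\mu|}$ is cancelled by the Jacobian, because
$|d\lambda/d\mu|=\e^\mu/(1+\e^\mu)^2\le\e^{-|\mu|}$. Using
$\int_{-\infty}^{\infty}(\pi^2+\mu^2)^{-1}d\mu=1$, we obtain for $k\ge3$
\begin{equation} \label{eq.Rint}
   \|\Omega_k(1)\|\le\int_0^1\|R_k(\lambda)\|\,d\lambda
   \le\ell^k\int_{-\infty}^{\infty}\frac{d\mu}{(\pi^2+\mu^2)^{(k-1)/2}}
   \le\ell^k\pi^{3-k}.
\end{equation}

\noindent(ii) \textit{The sum}. Let $|\varepsilon|\ell<\pi$. By (\ref{eq.Rint}) the
series $\Omega(1)$ converges absolutely, and by (\ref{eq.Rbound}) so does $R$ for
each $0<\lambda<1$. The formal identities
\[
   \e^{\Omega(1)}=Y(1), \qquad
   (I+\lambda X)(I-\lambda R)=I=(I-\lambda R)(I+\lambda X)
\]
consequently hold for the sums. The first shows that $I+\lambda X$ is invertible
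for $\lambda=1$. The second shows that it is invertible for $0<\lambda<1$, with
$X(I+\lambda X)^{-1}=R$. Hence the spectrum of $Y(1)$ avoids $(-\infty,0]$, and
(\ref{eq.log}) reads $\log Y(1)=\int_0^1R\,d\lambda$. By (\ref{eq.Rint}) we may
integrate term by term, and the result is $\sum_k\varepsilon^k\Omega_k(1)$.
\hfill$\Box$

\begin{theorem} \label{th.conv}
Suppose that $L_T=\int_0^T\|A(s)\|\,ds<\pi$. Then the Magnus series of
(\ref{eq.ode}) converges absolutely and uniformly on $[0,T]$, and its sum
satisfies $\exp\Omega(t)=Y(t)$. For $m\ge2$,
\[
   \Big\|\Omega(t)-\sum_{k=1}^m\Omega_k(t)\Big\|
   \le\pi^3\,\frac{(L_T/\pi)^{m+1}}{1-L_T/\pi}, \qquad 0\le t\le T .
\]
\end{theorem}

\noindent\textit{Proof}. Apply Theorem \ref{th.main} with $\varepsilon=1$ on each
interval $[0,t]$, where $L\le L_T$, and sum (\ref{eq.bound}) over $k>m$.
\hfill$\Box$

\subsection{An example}

Bernoulli's inequality $(1+v^2)^p\ge1+pv^2$, applied to the integral in
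(\ref{eq.bound}) with $v=\mu/\pi$ and $p=(k-1)/2$, gives the finer bound
\begin{equation} \label{eq.fine}
   \|\Omega_k(t)\|\le\pi^3\sqrt{\frac{2}{k-1}}\;\Big(\frac L\pi\Big)^k,
   \qquad k\ge3 .
\end{equation}
A standard example shows that only the constant in front can be improved. Up to a
change of basis and a factor $i$, it is a case of the rotating field of
\cite[Example 3]{casas}; see also \cite{lakos2,bg}.

\vspace*{0.3cm}

\noindent\textbf{Example}. Take $t=\pi$ and
\[
   A(s)=\e^{sJ}K\e^{-sJ}, \qquad
   J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \qquad
   K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
so that $L=\pi$. With $M=\varepsilon K-J$, differentiation shows that
$Y(s;\varepsilon)=\e^{sJ}\e^{sM}$. For $|\varepsilon|<1$ let
$w=\sqrt{1-\varepsilon^2}$. Then $M^2=-w^2I$, whence
$\e^{\pi J}=-I=\e^{-\pi M/w}$ and
\[
   Y(\pi;\varepsilon)=\exp\big(\pi(1-w^{-1})M\big).
\]
The exponent is analytic and vanishes at $\varepsilon=0$, so its power series is
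the Magnus series. Expanding $w^{-1}$, we find for $n\ge1$
\[
   \Omega_{2n}(\pi)=\pi c_nJ, \qquad \Omega_{2n+1}(\pi)=-\pi c_nK, \qquad
   c_n=\frac1{4^n}\binom{2n}{n}\sim\frac1{\sqrt{\pi n}} .
\]
Thus $\|\Omega_k(\pi)\|\sim\sqrt{2\pi/k}$, which is the order given by
(\ref{eq.fine}). The series diverges at $\varepsilon=1$, so the inequality in
(\ref{eq.L}) has to be strict.

\section{Discussion} \label{sec.4}

The proof above consists of a formal identity, one application of Parseval's
identity and a geometric series. Some form of the formal identity is needed in
any proof, since it is what ties the recursion (\ref{eq.rec}) to $Y$. The steps
(a)--(d) of section \ref{sec.2.2} are no longer required. The location of the
spectrum and the analyticity of the logarithm now follow from the estimate,
rather than the other way round. Because the inverse of $I+\lambda X$ is
exhibited as a convergent series, infinite dimension causes no extra work, and
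neither adjoints nor normality appear.

The inner product is used only in Lemma \ref{lem.wirt}. The constant there is the
smallest modulus of an eigenvalue $\mu+(2n+1)\pi i$ of $d/ds$ under the boundary
condition $z(1)=-\e^\mu z(0)$. The same number $\sqrt{\pi^2+\mu^2}$ is the
distance from $x$ to $-\e^\mu x$ in the logarithmic metric of \cite{lakos2}, so
the lemma can be viewed as an $L^2$ counterpart of step (a). Its advantage is that
it bounds a linear operator, and can therefore be iterated along the recursion
(\ref{eq.bvp}).

The theorem without normality, and estimates of the individual terms, are already
in \cite{lakos2}; the contribution of this note is the argument. We have not
addressed the separate criterion of \cite[section 4]{casas}, which concerns
matrices and is stated in terms of multiple eigenvalues of $Y(t;\varepsilon)$.

\end{document}
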